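\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\WW}{\mathbb W}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\pa}{\partial}
\newcommand{\wt}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1}:}
\newcommand{\cond}[1]{\medskip\noindent\textbf{#1.}}
\allowdisplaybreaks

\begin{document}

\title[Smoothness thresholds for diffusion approximation]{Smoothness Thresholds in the Diffusion Approximation for Multi-Scale McKean-Vlasov SDEs}
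\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60H10; Secondary 60F17}
\keywords{Diffusion approximation; McKean-Vlasov equation; Multi-scale; Lipschitz coefficients; Osgood condition}

\begin{abstract}
We study how much smoothness the diffusion approximation for multi-scale McKean-Vlasov equations requires. For square integrable initial values, we prove that the slow process converges in the quadratic Wasserstein distance on $C([0,T];\RR^n)$, without any differentiability in the measure. If the fast noise and the effective covariance are both nondegenerate, Lipschitz coefficients suffice. With no nondegeneracy, it suffices that the spatial gradients are Lipschitz, or slightly less regular. If either nondegeneracy condition is dropped, convergence can fail for gradients that are H\"older continuous of every order below one. When only the fast noise is assumed nondegenerate, the exact threshold is the Osgood condition on the modulus of continuity of the gradients.
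\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A slow variable driven by a large, centered and rapidly oscillating force often behaves like a diffusion. The rigorous theory for coupled stochastic systems goes back to Papanicolaou, Stroock and Varadhan \cite{PSV}, and was extended to the whole space by Pardoux and Veretennikov \cite{PV}. We consider the distribution dependent system
\begin{equation}\label{sys}
\left\{\begin{aligned}
dX^\ep_t&=\big(b+\ep^{-1/2}K\big)(X^\ep_t,\mu^\ep_t,Y^\ep_t)\,dt+\sigma(X^\ep_t,\mu^\ep_t,Y^\ep_t)\,dW_t,\\
dY^\ep_t&=\big(\ep^{-1}f+\ep^{-1/2}h\big)(X^\ep_t,\mu^\ep_t,Y^\ep_t)\,dt+\ep^{-1/2}g(X^\ep_t,\mu^\ep_t,Y^\ep_t)\,dW_t,\\
X^\ep_0&=\xi\in\RR^n,\qquad Y^\ep_0=\zeta\in\RR^m,
\end{aligned}\right.
\end{equation}
where $\mu^\ep_t=\mathscr L_{X^\ep_t}$ is the law of $X^\ep_t$, and $W$ is a $d$-dimensional Brownian motion independent of $(\xi,\zeta)$.

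Hong, Li and Sun \cite[Theorems 2.6 and 2.8]{HLS} showed that $X^\ep$ converges weakly in $C([0,T];\RR^n)$ to the solution of an equation
\begin{equation}\label{lim}
dX_t=\Theta(X_t,\mathscr L_{X_t})\,dt+\Sigma(X_t,\mathscr L_{X_t})\,d\hat W_t,\qquad \mathscr L_{X_0}=\mathscr L_\xi .
\end{equation}
Besides Lipschitz, growth, dissipativity and centering conditions, they assume $\xi\in L^9$ and $\zeta\in L^{18}$. They also require $K,f,g$ to have three bounded derivatives in $(x,y)$, two Lions derivatives in the measure, and several mixed derivatives. Rates for the time marginals of related McKean-Vlasov systems were obtained by Bezemek and Spiliopoulos \cite{BS} and by Li, Wu and Xie \cite{LWX}, again for coefficients that are smooth in the measure.

More is known for equations without distribution dependence. R\"ockner and Xie \cite{RX} and Xie and Zhang \cite{XZ} treat nondegenerate fast noise and nondegenerate limits, with $K,f,g$ of class $C^{1+\beta}$, $\beta>0$, in the slow variable. They obtain rates, and they ask less of the fast variable than we do. The recent preprint \cite{Dini} treats degenerate noise through the joint $C^2$ regularity of the solution of the Poisson equation, for which it finds sharp Dini conditions.

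The natural question is whether the smoothness assumption of \cite{HLS} can simply be deleted. Our answer has three parts. Throughout, $\xi$ and $\zeta$ are only in $L^2$, and no derivative in the measure is assumed.
\begin{itemize}
\item \textbf{General systems.} Convergence holds if the gradients of $K,f,g$ in $(x,y)$ are Lipschitz, and even if they have modulus of continuity $r\sqrt{\log(1/r)}$. If $g$ is nondegenerate, an Osgood modulus is enough (Theorem \ref{T1}). This contains the theorem of \cite{HLS}.
\item \textbf{Nondegenerate systems.} If $g$ and $\Sigma$ are both nondegenerate, the smoothness assumption can be deleted (Theorem \ref{T2}). The case $\sigma=0$ is allowed, and $\Theta$ may be discontinuous.
\item \textbf{Counterexamples.} For every non-Osgood modulus, convergence can fail when only $g$ is nondegenerate, and also when only $\Sigma$ is (Theorem \ref{T3}).
\end{itemize}

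We now describe the strategy. Under our assumptions It\^o's formula cannot be applied to the solution $\Phi$ of the Poisson equation. Moreover, $\mu^\ep_t$ may move by $\sqrt\ep$ during one unit of fast time, which is exactly the size that could contribute to the limit. For Theorem \ref{T1} we linearize the system over one unit of fast time. This gives a formula for $\Theta$ containing first derivatives only, and shows that the response to the motion of the measure has asymptotically zero mean. For Theorem \ref{T2} we mollify $\Phi$ at scale $\sqrt\ep$. The resulting error is of order one. It averages out because the law of $(X^\ep_t,Y^\ep_t)$ is regular below that scale.

Several tools are borrowed. The corrector method is that of \cite{PSV,PV}, and freezing the slow variable goes back to Khasminskii \cite{Kh}. The mollification of $\Phi$ and the comparison of two Poisson equations follow \cite{RX}. The Gaussian smoothing argument is in the spirit of Fournier and Printems \cite{FP} and Debussche and Romito \cite{DR}. Uniqueness in Theorem \ref{T2} uses Zvonkin's transformation \cite{Zv}, together with the idea, used by Galeati and Ling \cite{GL}, of comparing drifts in a negative Sobolev norm.

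Section 2 states the assumptions and results. Section 3 contains the estimates on $\Phi$ and the proof of tightness. The theorems are proved in Section 4, and the auxiliary results in the Appendix. The positive constants $C,c$ do not depend on $\ep$ and may change from line to line.

\section{Framework and main results}

Let $\mathscr P_2$ be the space of probability measures on $\RR^n$ with finite second moment, and let $\WW_p$ denote the Wasserstein distance of order $p$. We write
\[
z=(x,\mu),\qquad \rho=\rho(z,z')=|x-x'|+\WW_2(\mu,\mu'),\qquad \wt y=1+|y|,\qquad \de=\sqrt\ep .
\]
The symbol $\nabla$ denotes the gradient in the Euclidean space variables, never in $\mu$. Matrices carry the Hilbert-Schmidt norm $|\cdot|$ and inner product ``$:$''. We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, and $Z^\star_k=\sup_{k\le s\le k+1}|Z_s|$ for a process $Z$.

\cond{H1} The maps $b,K,\sigma,f,h,g$ are $C_0$-Lipschitz in $(z,y)$, and for some $\gamma>0$,
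\[
2\big(f(z,y)-f(z,y')\big)\cdot(y-y')+|g(z,y)-g(z,y')|^2\le-\gamma|y-y'|^2 .
\]

\cond{H2} $(|K|+|\sigma|+|f|+|h|+|g|)(z,y)\le C\wt y$.

\medskip
The frozen equation
\[
dY_s=f(z,Y_s)\,ds+g(z,Y_s)\,dW_s,\qquad Y_0=y,
\]
has a unique solution $Y=Y^{z,y}$ and a unique invariant probability measure $\nu^z$. Let $P^z_s$ and $L^z$ be its semigroup and generator, and put $\overline F(z)=\nu^z(F(z,\cdot))$.

\cond{H3} $\overline K=0$.

\medskip
These are the Lipschitz, dissipativity, growth and centering conditions of \cite{HLS}, except that $g$ may now grow linearly. Define
\begin{gather*}
u_t(z,y)=\EE K(z,Y_t),\qquad \Phi(z,y)=\int_0^\infty u_t(z,y)\,dt,\\
S_t=\int_0^tK(z,Y_s)\,ds+\int_0^t\sigma(z,Y_s)\,dW_s,\qquad M_t=M^{z,y}_t=S_t+\Phi(z,Y_t)-\Phi(z,y).
\end{gather*}
The integral defining $\Phi$ converges by \eqref{ut} below, and $M$ is a martingale by the Markov property. The effective covariance is
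\[
a(z)=\int\EE\big[M_1^{z,y}(M_1^{z,y})^*\big]\,\nu^z(dy),\qquad \Sigma=a^{1/2}.
\]
If $\Phi$ is $C^2$ in $y$, then $M_t=\int_0^tG(z,Y_s)dW_s$ with $G=\sigma+\pa_y\Phi\,g$. In that case $a=\overline{GG^*}$, as in \cite{HLS}.

\begin{definition}
A \emph{modulus} is a continuous concave function $\omega$ on $[0,\infty)$ such that $\omega(0)=0$ and $\omega(r)/\sqrt r$ is positive and nondecreasing. It is \emph{Osgood} if $\int_0^1dr/\omega(r)=\infty$.
\end{definition}

For every $\alpha\ge0$ there is a modulus equal to $r\log^\alpha(1/r)$ near $0$. We shall use the inequalities $\omega(\lambda r)\le(\lambda\vee\sqrt\lambda)\,\omega(r)$ and $\|\omega(|Z|)\|_r\le2\omega(\|Z\|_r)$. In particular, a bounded function with modulus of continuity $C\omega$ is $\frac12$-H\"older.

Each convergence theorem uses one of the following two conditions.

\cond{S($\omega$)} Each $F\in\{K,f,g\}$ is differentiable in $(x,y)$, and
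\[
|\nabla F(z,y)-\nabla F(z',y')|\le C\omega(\rho+|y-y'|).
\]
Moreover, the $\frac12$-H\"older seminorm of $F(\cdot,\mu,\cdot)-F(\cdot,\mu',\cdot)$ is at most $C\WW_2(\mu,\mu')$.

\cond{N} $gg^*\ge cI$, $a\ge cI$, and $|g(z,y)|\le C\wt y^\varsigma$ for some $\varsigma<1$.

\medskip
For $\omega(r)=r$, the last sentence of S($\omega$) follows from the preceding inequality and H1. The growth bound in N is already assumed in \cite{HLS}.

\subsection{Main results}
A solution of \eqref{lim} always means a weak solution with $\EE\sup_{t\le T}|X_t|^2<\infty$. Under S($\omega$), let $V$ solve the linear equation
\[
dV_s=\big[\nabla f(z,Y_s)(S_s,V_s)+h(z,Y_s)\big]ds+\nabla g(z,Y_s)(S_s,V_s)\,dW_s,\qquad V_0=0,
\]
where $\nabla F(S,V)=\pa_xF\,S+\pa_yF\,V$. Set
\[
\vartheta_t(z,y)=\EE\Big[\int_0^t\nabla K(z,Y_s)(S_s,V_s)\,ds+\nabla\Phi(z,Y_t)(S_t,V_t)\Big].
\]
The gradient $\nabla\Phi$ exists by Proposition \ref{PS}.

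\begin{theorem}\label{T1}
Assume H1--H3 and S($\omega$), and let $\xi,\zeta\in L^2$. Suppose that either
\[
\text{\rm(a)}\quad\int_0^1\frac{dr}{\omega(r)\sqrt{\log(e/r)}}=\infty,\qquad\text{or}\qquad\text{\rm(b)}\quad gg^*\ge cI\ \text{ and $\omega$ is Osgood}.
\]
Then \eqref{lim} with $\Theta=\overline b+\overline{\vartheta_1}$ has a solution $X$, which is unique in law. For every $T>0$, the law of $X^\ep$ converges to that of $X$ in the quadratic Wasserstein distance on $C([0,T];\RR^n)$.
\end{theorem}

\begin{theorem}\label{T2}
Assume H1--H3 and N, and let $\xi,\zeta\in L^2$. Then the conclusions of Theorem \ref{T1} hold with
\begin{equation}\label{theta}
\Theta=\overline{b+\pa_x\Phi\,K+\pa_y\Phi\,h+\sigma g^*:\pa^2_{xy}\Phi}.
\end{equation}
Here $\Phi$ and $\pa_y\Phi$ are Lipschitz in $x$, and their $x$-derivatives exist almost everywhere.
\end{theorem}

In \eqref{theta} we fix Borel versions of these derivatives by taking upper limits of difference quotients.

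\begin{theorem}\label{T3}
Let $\omega$ be a modulus that is not Osgood. In each of the following two classes there is a system satisfying H1--H3 and S($\omega$), with $\xi=0$ and $\zeta=0$, such that for every $t>0$ the law of $X^\ep_t$ has no weak limit as $\ep\to0$:
\begin{itemize}
\item[(i)] $g$ is a nondegenerate constant, and no coefficient depends on the measure;
\item[(ii)] $n=m=1$, $g=0$ and $a=1$.
\end{itemize}
\end{theorem}

\begin{remark}
The assumptions of \cite{HLS} imply S($\omega$) with $\omega(r)=r$. Only the Lipschitz continuity of $\nabla F$ in $\mu$ needs an argument. Along a curve $t\mapsto\mathscr L_{\eta+t\eta'}$ with $\|\eta'\|_2=1$, their bounds on the Lions derivatives show that the second differences of $F$ with step $r$ are $O(r^2)$. The third derivatives in $(x,y)$ are bounded, so the second differences of $\nabla F$ are $O(r^{4/3})$ by the Landau-Kolmogorov inequality. A bounded function with this property is Lipschitz.

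The limits agree as well. Suppose that $g$ satisfies the growth bound in N and that $\Phi$ is $C^2$ in $(x,y)$ with derivatives of polynomial growth in $y$, as in \cite[Proposition 3.1]{HLS}. Take a constant curve in \eqref{onestep} below, and compute the left side by It\^o's formula. Letting $\de\to0$ and integrating against $\nu^z$ shows that $\overline b+\overline{\vartheta_1}$ equals \eqref{theta}, which is the drift in \cite{HLS}.
\end{remark}

\begin{remark}
By Theorem \ref{T3}(i), the Osgood condition in (b) is necessary and sufficient. Taking $\omega(r)=r\log^2(1/r)$ near $0$ shows that neither nondegeneracy assumption can be removed from Theorem \ref{T2}. Without either one, $C^{1,1}$ is the exact threshold in the H\"older scale. For degenerate $g$, we do not decide the case of Osgood moduli that violate (a), such as $r\log(1/r)$. We claim no rate of convergence.
\end{remark}

\section{Poisson equation, a priori estimates and tightness}

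\subsection{Regularity of Poisson equation}
Fix $2<q<p<3$ with $(p-2)C_0^2\le\gamma/4$.

\begin{lemma}\label{L}
Let $A_s(u),B_s(u)$ be progressively measurable fields that vanish at $u=0$ and are Lipschitz in $u$ with constants $2C_0$ and $C_0$. Assume $2u\cdot A_s(u)+|B_s(u)|^2\le-\frac\gamma2|u|^2$. If $dZ=(A_s(Z)+\alpha_s)ds+(B_s(Z)+\beta_s)dW$, then for $1\le r\le p$,
\[
\|Z_k^\star\|_r\le Ce^{-ck}\|Z_0\|_r+C\sum_{j=0}^ke^{-c(k-j)}\|(\alpha,\beta)^\star_j\|_r .
\]
\end{lemma}

\begin{proof}
On $[k,k+1]$, let $\tilde Z$ solve the equation with $\alpha=\beta=0$ and $\tilde Z_k=Z_k$. It\^o's formula gives $\EE[|\tilde Z_{k+1}|^p|\mathscr F_k]\le e^{-cp}|Z_k|^p$. By Jensen's inequality, $\|\tilde Z_{k+1}\|_r\le e^{-c}\|Z_k\|_r$. The Burkholder-Davis-Gundy inequality, applied on short subintervals, gives $\|\tilde Z^\star_k\|_r\le C\|Z_k\|_r$ and $\|(Z-\tilde Z)_k^\star\|_r\le C\|(\alpha,\beta)_k^\star\|_r$. The claim follows by iteration.
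\end{proof}

We call $(\alpha,\beta)$ the forcing. Under H1--H3 the lemma yields, in turn,
\begin{gather}
\|(Y^{z,y})_k^\star\|_p\le C(1+e^{-ck}|y|),\qquad \|(Y^{z,y}-Y^{z',y'})_k^\star\|_p\le C(e^{-ck}|y-y'|+\rho),\label{Y}\\
\nu^z(|\cdot|^p)\le C,\qquad \WW_p(\nu^z,\nu^{z'})\le C\rho,\label{nu}\\
|u_t(z,y)|\le Ce^{-ct}\wt y,\qquad |u_t(z,y)-u_t(z',y')|\le C(e^{-ct}|y-y'|+\rho).\label{ut}
\end{gather}
Under N, It\^o's formula gives $\frac d{ds}\EE|Y_s|^r\le-\frac{r\gamma}8\EE|Y_s|^r+C_r$ for all $r\ge2$. The first bounds in \eqref{Y} and \eqref{nu} then hold for every exponent.

\begin{proposition}\label{PS}
Assume H1--H3 and S($\omega$). Then, with $\kappa(y)=\log(e+|y|)$,
\begin{equation}\label{lip}
|\Phi(z,y)-\Phi(z',y')|\le C\big(|y-y'|+\kappa(y)\rho\big).
\end{equation}
The function $\Phi$ is $C^1$ in $(x,y)$, and $\pa_y\Phi$ has modulus $C\omega$ in $(z,y)$. For every $\tau\ge0$,
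\begin{equation}\label{dx}
|\pa_x\Phi(z,y)-\pa_x\Phi(z',y')|\le C\tau\,\omega(\rho+|y-y'|)+Ce^{-c\tau}(\wt y+\wt{y'}).
\end{equation}
If $gg^*\ge cI$, there is a matrix $w_0=w_0(z,z')$ such that
\begin{equation}\label{dx2}
|\pa_x\Phi(z,y)-\pa_x\Phi(z',y')-w_0|\le C\omega(\rho)\wt y+C\omega(|y-y'|).
\end{equation}
\end{proposition}

\begin{proposition}\label{PN}
Assume H1--H3 and N. Then \eqref{lip} holds with $\kappa(y)=\wt y^4$. The derivative $\pa^2_{yy}\Phi$ exists and is continuous in $(z,y)$, $-L^z\Phi=K$, and
\begin{equation}\label{dyy}
|\pa^2_{yy}\Phi(z,y)|\le C\wt y^2,\qquad|\pa_y\Phi(z,y)-\pa_y\Phi(z',y)|\le C\rho\wt y^3 .
\end{equation}
Moreover, $\nu^z$ has a density $\mathsf p(z,\cdot)$, and for every $N$,
\begin{equation}\label{tv}
\int\wt y^N|\mathsf p(z,y)-\mathsf p(z',y)|\,dy\le C_N\rho .
\end{equation}
\end{proposition}

Both propositions are proved in subsection \ref{A1}. In either case, \eqref{Y} and \eqref{lip} give
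\begin{equation}\label{M}
\|M_1^{z,y}\|_p\le C\wt y,\qquad\|M_1^{z,y}-M_1^{z',y'}\|_2\le C\big(|y-y'|+\kappa(y)\rho\big).
\end{equation}

\subsection{Some a priori estimates}
In the rest of this section we assume H1--H3, $\xi,\zeta\in L^2$, and either S($\omega$) or N. We take $\ep$ small. Given $(\xi,\zeta)=(x_0,y_0)$, the pair $(X^\ep,Y^\ep)$ solves a classical SDE in which $\mu^\ep$ is a deterministic curve. We call this the \emph{system started at $(x_0,y_0)$}. Norms and expectations refer to this system, and we put $\Lambda=1+|x_0|+|y_0|$.

In fast time we write $x_s=X^\ep_{\ep s}$, $y_s=Y^\ep_{\ep s}$, $\lambda_s=\mu^\ep_{\ep s}$ and $z_s=(x_s,\lambda_s)$. The rescaled Brownian motion is again denoted by $W$. With all coefficients evaluated at $(z_s,y_s)$,
\begin{equation}\label{fast}
dx_s=\de^2b\,ds+dI_s,\qquad dI_s=\de K\,ds+\de\sigma\,dW_s,\qquad dy_s=(f+\de h)\,ds+g\,dW_s .
\end{equation}

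\begin{lemma}\label{fluc}
For $t,t'\le T$,
\[
\|X^\ep_t-X^\ep_{t'}\|_q\le C\Lambda|t-t'|^{1/2},\qquad\WW_2(\mu^\ep_t,\mu^\ep_{t'})\le C|t-t'|^{1/2}.
\]
\end{lemma}

\begin{proof}
Lemma \ref{L} gives $\|y_k^\star\|_p\le C(1+e^{-ck}|y_0|)$. Under N this holds for every exponent, as above. Apply Gronwall's lemma first to \eqref{sys} and then to the system started at $(x_0,y_0)$. This gives the crude bounds $\lambda_s(|\cdot|^2)^{1/2}\le C/\de$ and $\|x_s\|_p\le C\Lambda/\de$. Hence $\|(x_\cdot-x_k)^\star_k\|_p\le C\de\Lambda$, and $\WW_2(\lambda_s,\lambda_k)\le C\de$ on $[k,k+1]$.

Let $\bar y$ be the frozen process on $[k,k+1]$ with parameter $z_k$ and initial value $y_k$. Let $D_k$ be the corresponding increment of $M$. By Lemma \ref{L}, $\|(y-\bar y)^\star_k\|_p\le C\de\Lambda$. We have
\begin{equation}\label{dec}
I_{k+1}-I_k+\de\Phi(z_{k+1},y_{k+1})-\de\Phi(z_k,y_k)=\de D_k+\de^2R_k,
\end{equation}
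where
\begin{align*}
\de R_k={}&\int_k^{k+1}[K(z_s,y_s)-K(z_k,\bar y_s)]\,ds+\int_k^{k+1}[\sigma(z_s,y_s)-\sigma(z_k,\bar y_s)]\,dW_s\\
&+\Phi(z_{k+1},y_{k+1})-\Phi(z_k,\bar y_{k+1}).
\end{align*}
For $k\ge k_0:=\lceil c^{-1}\log\wt{y_0}\rceil$, every moment of $\kappa(\bar y_{k+1})$ is bounded independently of $(x_0,y_0)$. So \eqref{lip} and H\"older's inequality give $\|R_k\|_q\le C\Lambda$. For such $k$, the $D_k$ are martingale differences with $\|D_k\|_p\le C$. For the initial layer we have $\sum_{k\le k_0}\|(I-I_k)^\star_k\|_p\le C\de\Lambda$.

Summing \eqref{dec} and using Burkholder's inequality, we get
\[
\|I_s-I_{s'}\|_q\le C\de\Lambda|s-s'|^{1/2},\qquad s,s'\le T/\ep,
\]
when $|s-s'|\ge1$. For $|s-s'|\le1$ this bound follows directly from \eqref{fast}. The same two applications of Gronwall's lemma now give $\mu^\ep_t(|\cdot|^2)\le C$ and $\|X^\ep_t\|_q\le C\Lambda$. The first assertion follows. The second is obtained by integrating over $(\xi,\zeta)$.
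\end{proof}

\subsection{Tightness}
\begin{proposition}\label{tight}
The laws of $X^\ep$ are relatively compact for the quadratic Wasserstein distance on $C([0,T];\RR^n)$. The same is true for the system started at any $(x_0,y_0)$.
\end{proposition}

\begin{proof}
Since $q>2$, Kolmogorov's criterion bounds a H\"older norm of $X^\ep$ by $C\Lambda$ in $L^q$. This gives tightness. It also gives $\EE[\|X^\ep\|_\infty^2;\|X^\ep\|_\infty>R]\le C\min(\Lambda^2,\Lambda^qR^{2-q})$. Integrating over $(\xi,\zeta)$ shows that $\|X^\ep\|_\infty^2$ is uniformly integrable.
\end{proof}

\section{Proof of main results}

For a continuous curve $(\mu_t)$ in $\mathscr P_2$, consider the classical SDE
\begin{equation}\label{lin}
dX_t=\Theta(X_t,\mu_t)\,dt+\Sigma(X_t,\mu_t)\,d\hat W_t .
\end{equation}
Its generator is $\mathcal A_{\mu_t}$, where $\mathcal A_\mu U=\Theta(\cdot,\mu)\cdot\nabla U+\frac12a(\cdot,\mu):\nabla^2U$. The following result is proved in subsection \ref{A2}.

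\begin{proposition}\label{uniq}
Under the assumptions of Theorem \ref{T1} or Theorem \ref{T2}, uniqueness in law holds for \eqref{lin} and for \eqref{lim}.
\end{proposition}

By Proposition \ref{tight}, every sequence $\ep\to0$ has a subsequence along which the law of $X^\ep$ converges. Along it, $\mu^\ep_t\to\mu_t$ in $\mathscr P_2$, uniformly in $t$.

Fix $(x_0,y_0)$, and let $X$ be a limit in law, along a further subsequence, of the slow component of the system started there. From now on constants may depend on $(x_0,y_0)$, so the bounds on $D_k$ and $R_k$ hold for all $k\ge0$. Let $U\in C_c^\infty(\RR^n)$ and $0\le t_0<t_1\le T$. Let $\Xi$ be a continuous functional of the path on $[0,t_0]$ with values in $[0,1]$. We shall prove that
\begin{equation}\label{mp}
\EE\Big[\Xi(X)\Big(U(X_{t_1})-U(X_{t_0})-\int_{t_0}^{t_1}\mathcal A_{\mu_t}U(X_t)\,dt\Big)\Big]=0 .
\end{equation}

This is enough for Theorems \ref{T1} and \ref{T2}. Indeed, \eqref{mp} and uniqueness for \eqref{lin} show that, for every $(x_0,y_0)$, the slow component converges along the first subsequence to the solution of \eqref{lin} started at $x_0$. Integrating over $(\xi,\zeta)$, we find that the limit of $X^\ep$ solves \eqref{lin}. Its marginals are $\mu_t$, so it solves \eqref{lim}. Uniqueness for \eqref{lim} then gives convergence of the whole family.

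\subsection{Proof of Theorem \ref{T1}}
The proof of \eqref{mp} has three steps.

\step1 We expand the system over one unit of fast time. Fix $A>0$. Let $(x_s,y_s)_{s\le1}$ solve \eqref{fast} from $(x,y)$, with a deterministic curve satisfying
\begin{equation}\label{curve}
\WW_2(\lambda_s,\mu)\le A\de,\qquad\WW_2(\lambda_s,\lambda_{s'})\le A\de|s-s'|^{1/2}.
\end{equation}
Put $z=(x,\mu)$, $Y=Y^{z,y}$, and
\[
\Delta=x_1-x+\de\Phi(x_1,\mu,y_1)-\de\Phi(z,y).
\]
For $F\in\{K,f,g\}$, the functions $\dot F_s=\de^{-1}[F(\cdot,\lambda_s,\cdot)-F(\cdot,\mu,\cdot)]$ are bounded and $\frac12$-H\"older, with constants $CA$. Define $Q$ by $Q_0=0$ and
\[
dQ_s=[\pa_yf(z,Y_s)Q_s+\dot f_s(x,Y_s)]\,ds+[\pa_yg(z,Y_s)Q_s+\dot g_s(x,Y_s)]\,dW_s .
\]
The response to the motion of the measure is
\[
\ell(x,y)=\EE\Big[\int_0^1\big(\dot K_s(x,Y_s)+\pa_yK(z,Y_s)Q_s\big)ds+\pa_y\Phi(z,Y_1)Q_1\Big].
\]
By Lemma \ref{L}, $\|Q^\star_0\|_p\le CA$. The difference of the processes $Q$ associated with $(x,y)$ and $(x',y')$ has forcing at most $C_A(1+|Q|)(|x-x'|+|Y-Y'|)^{1/2}$. Hence $\ell$ is bounded and $\frac12$-H\"older, with constants $C_A$.

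We claim that, as $\de\to0$,
\begin{equation}\label{onestep}
\de^{-2}\EE\Delta=\int_0^1\EE b(z,Y_s)\,ds+\vartheta_1(z,y)+\ell(x,y)+o(1),
\end{equation}
uniformly over the curves \eqref{curve} and over $(z,y)$ in bounded sets.

Put $e_s=|x_s-x|+|y_s-Y_s|$. Then $\|e_0^\star\|_p=O(\de)$, and therefore $\|(x_\cdot-x-\de S)_0^\star\|_p=O(\de^2)$. For $F\in\{K,f,g\}$, Taylor's formula gives
\begin{equation}\label{taylor}
\begin{split}
F(z_s,y_s)={}&F(z,Y_s)+\nabla F(z,Y_s)(x_s-x,y_s-Y_s)\\
&+\de\dot F_s(x,Y_s)+O(e_s^{3/2}+\de e_s^{1/2}).
\end{split}
\end{equation}
Lemma \ref{L} with $r=1$ now gives $\|(y_\cdot-Y-\de V-\de Q)^\star_0\|_1=O(\de^{3/2})$. Since $\EE M_1=0$,
\begin{align*}
\de^{-2}\EE\Delta={}&\int_0^1\EE b(z_s,y_s)\,ds+\frac1\de\int_0^1\EE[K(z_s,y_s)-K(z,Y_s)]\,ds\\
&+\frac1\de\EE[\Phi(x_1,\mu,y_1)-\Phi(z,Y_1)].
\end{align*}
Use \eqref{taylor} in the second term. In the third, the difference quotient is uniformly integrable by \eqref{lip}, and $\nabla\Phi$ is uniformly continuous for bounded $y$. This proves \eqref{onestep}.

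\step2 We show that
\begin{equation}\label{zero}
\sup_x|\nu^{x,\mu}(\ell(x,\cdot))|=o(1),
\end{equation}
uniformly in $\mu$ and over the curves \eqref{curve}.

The definition of $\ell$ and its bounds use only the first inequality in \eqref{curve}. Also, $\ell$ is linear in $(\dot K,\dot f,\dot g)$ and is bounded by a constant times their supremum norm. Replacing $\lambda_s$ by $\lambda_{\lfloor Js\rfloor/J}$ therefore changes $\ell$ by at most $CAJ^{-1/2}$. The new function is a sum of $J$ terms. Each term corresponds to a curve that equals some $\mu'$ on one interval $[j/J,(j+1)/J)$, and equals $\mu$ elsewhere.

Fix such a $\mu'$ and put $z'=(x,\mu')$. Let $\ell_j$ be the response to the curve $\lambda$ that takes the value $\mu'$ on the $j$-th interval. Let $\check y$ start at $y$ and solve the frozen equation with the time-dependent parameter $(x,\lambda_s)$. Put
\[
\Gamma_j(y)=\EE\Big[\int_0^1K(x,\lambda_s,\check y_s)\,ds+\Phi(z,\check y_1)\Big]-\Phi(z,y).
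\]
The expansion of Step 1 gives $\Gamma_j=\de\ell_j+O(\de^{3/2})$. This holds uniformly in $(z,y)$, because $\|(\check y-Y)^\star_0\|_p\le CA\de$ and $\pa_y\Phi$ is uniformly $\frac12$-H\"older.

The martingale property of $M$ outside the $j$-th interval shows that $\Gamma_j=P^z_{j/J}\Gamma_0$ and
\[
\Gamma_0=\int_0^{1/J}u_s(z',\cdot)\,ds+P^{z'}_{1/J}\Phi(z,\cdot)-\Phi(z,\cdot).
\]
Thus $\nu^{z'}(\Gamma_0)=0$ by H3. Using \eqref{nu} and the H\"older bound on $\ell_0$, we get
\[
\nu^z(\Gamma_j)=(\nu^z-\nu^{z'})(\Gamma_0)=\de(\nu^z-\nu^{z'})(\ell_0)+O(\de^{3/2})=O(\de^{3/2}).
\]
The left side of \eqref{zero} is therefore at most $C_A(J^{-1/2}+J\de^{1/2})$. This proves \eqref{zero}.

\step3 We return to the system started at $(x_0,y_0)$. Fix an integer $\tau\ge1$, and freeze the measure in the corrector over blocks of length $\tau$:
\[
\hat\lambda_k=\lambda_{\tau\lfloor k/\tau\rfloor},\qquad\hat x_k=x_k+\de\Phi(x_k,\hat\lambda_k,y_k).
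\]
By Lemma \ref{fluc}, \eqref{curve} holds on $[k,k+1]$ with $\mu=\hat\lambda_k$ and $A=C\sqrt\tau$. Let $\Delta_k$ and $\ell^{(k)}$ be the corresponding objects.

We have $\hat x_{k+1}=\hat x_k+\Delta_k$ unless $\tau$ divides $k+1$. In that case the discrepancy is at most $C\de^2\sqrt\tau$ in $L^1$, by \eqref{lip}. There are at most $T/(\de^2\tau)$ such indices, so their total contribution is at most $C\tau^{-1/2}$.

As in \eqref{dec}, $\|\Delta_k-\de\hat D_k\|_q\le C_\tau\de^2$, where $\hat D_k$ is the increment of $M$ with data $(x_k,\hat\lambda_k,y_k)$. In particular, the variables $\de^{-2}\EE[\Delta_k|\mathscr F_k]$ are uniformly integrable. Also $|\vartheta_1(z,y)|\le C\wt y^2$. Hence \eqref{onestep} holds in $L^1$ when evaluated at $(x_k,y_k)$, uniformly in $k$.

Expand $U(\hat x_k+\Delta_k)$ to second order, with remainder $O(|\Delta_k|^q)$, and sum over $k$. For fixed $\tau$ we obtain
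\[
\EE\big[\Xi(X^\ep)(U(X^\ep_{t_1})-U(X^\ep_{t_0}))\big]=\ep\sum_{t_0\le\ep k\le t_1-\ep}\EE[\Xi(X^\ep)F_k(x_k,y_k)]+O(\tau^{-1/2})+o(1).
\]
Here, with $z=(x,\hat\lambda_k)$,
\begin{align*}
F_k(x,y)={}&\nabla U(x)\cdot\Big(\int_0^1\EE b(z,Y_s)ds+\vartheta_1(z,y)+\ell^{(k)}(x,y)\Big)\\
&+\tfrac12\nabla^2U(x):\EE[M_1^{z,y}(M_1^{z,y})^*].
\end{align*}
These functions are bounded by $C_\tau\wt y^2$. By Lemma \ref{L}, Proposition \ref{PS} and \eqref{M}, they are equicontinuous on compact sets, and $\Theta$ and $a$ are continuous. By \eqref{zero} and \eqref{nu}, the $\nu^{x,\lambda_k}$-mean of $F_k$ is $\mathcal A_{\mu_{\ep k}}U(x)+o(1)$. We apply Lemma \ref{avg}, let $\ep\to0$, and then let $\tau\to\infty$. This gives \eqref{mp}. \hfill$\Box$

\subsection{Proof of Theorem \ref{T2}}\label{S42}
For $t>t_0$, define finite measures on $\RR^n\times\RR^m$ by
\[
\pi^\ep_t(F)=\EE[\Xi(X^\ep)F(X^\ep_t,Y^\ep_t)],\qquad\pi_t(F)=\EE\big[\Xi(X)\,\nu^{X_t,\mu_t}(F(X_t,\cdot))\big].
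\]
By Lemma \ref{avg}, $\pi^\ep_t\to\pi_t$ weakly. Steps 1--3 extend this convergence to test functions that oscillate at scale $\de$, and Step 4 proves \eqref{mp}.

Let $\mathcal G^x_r$ and $\mathcal G^y_r$ denote convolution with $N(0,r^2I)$ in $x$ and in $y$. In Steps 1--3, $F$ is continuous, bounded by $1$, and $\de^{-1}$-Lipschitz in $x$. We put $s=t/\ep$ and assume $\ep<t-t_0$.

\step1 We first smooth in $y$. We claim that
\begin{equation}\label{smy}
|\pi^\ep_t(F-\mathcal G^y_rF)|\le Cr^{1/3},\qquad r\le1 .
\end{equation}
Let $H=\mathcal G^y_rF$, which is $C/r$-Lipschitz in $y$, and let $l=r^{4/3}$. In $H(x_s,y_s+w)$, replace $(x_s,y_s)$ by
\[
\big(x_{s-l},\ y_{s-l}+g(z_{s-l},y_{s-l})(W_s-W_{s-l})\big).
\]
The error in $L^1$ is at most $C(\sqrt l+l/r)$. Given the past up to fast time $s-l$, the new second component is Gaussian with covariance at least $clI$. A shift by $w$ changes its law by at most $C|w|/\sqrt l$ in total variation. Hence
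\[
|\pi^\ep_t(H(\cdot,\cdot+w)-H)|\le Cr^{1/3}(1+|w|/r).
\]
Averaging over $w\sim N(0,3r^2I)$ gives $|\pi^\ep_t(\mathcal G^y_{2r}F-\mathcal G^y_rF)|\le Cr^{1/3}$. Summing over dyadic scales proves \eqref{smy}.

\step2 We prove a shift estimate for the frozen process. For bounded Lipschitz $H$, $v\in\RR^n$ and $\tau\ge1$,
\begin{equation}\label{shift}
|\EE H(S_\tau+v,Y_\tau)-\EE H(S_\tau,Y_\tau)|\le C\wt y^3\frac{|v|}{\sqrt\tau}\big(\|H\|_\infty+\operatorname{Lip}H\big).
\end{equation}
We may assume $|v|\le\sqrt\tau$. Recall that $a=\overline{GG^*}$. By N and the moment bounds, there is a cutoff $\chi\in C_c^\infty(\RR^m;[0,1])$ such that $a_0:=\overline{\chi GG^*}\ge a/2$ for all $z$. The control $\upsilon=\tau^{-1}\chi G^*a_0^{-1}v$ is Lipschitz and compactly supported in $y$, and $|\upsilon|\le C|v|/\tau$.

Let $(S',Y')$ solve the equations for $(S,Y)$ with $dW$ replaced by $dW+\upsilon(Y')ds$. By Girsanov's theorem and Pinsker's inequality, the laws of the two pairs on $[0,\tau]$ differ by at most $C|v|/\sqrt\tau$ in total variation. By Lemma \ref{L}, $\|Y'_s-Y_s\|_p\le C|v|/\tau$. It\^o's formula for $\Phi$ gives
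\begin{align*}
S'_\tau-S_\tau-v={}&\int_0^\tau[G(Y'_s)-G(Y_s)]\,dW_s+\Phi(Y_\tau)-\Phi(Y'_\tau)\\
&+\Big(\frac1\tau\int_0^\tau\chi GG^*(Y'_s)\,ds-a_0\Big)a_0^{-1}v .
\end{align*}
By \eqref{dyy}, $|G(y)-G(y')|\le C(\wt y+\wt{y'})^3|y-y'|$. Both processes have moments of all orders, so the first line on the right is at most $C\wt y^3|v|/\sqrt\tau$ in $L^2$.

In the second line, replacing $Y'$ by $Y$ costs $C|v|^2/\tau\le C|v|/\sqrt\tau$ in $L^1$. For the Lipschitz function $\varphi=\chi GG^*$ we have $|P^z_s\varphi-\overline\varphi|\le Ce^{-cs}\wt y$. Its time average is therefore within $C\wt y/\sqrt\tau$ of $a_0$ in $L^2$. This proves \eqref{shift}.

\step3 We now smooth in $x$. Let $r$ be small, depending on $t-t_0$. For $\de^{5/4}\le u\le r^{10}$, put
\[
H=\mathcal G^x_u\mathcal G^y_rF,\qquad\tau=\lceil u^{4/3}/\de^2\rceil\ge u^{-4/15}.
\]
Then $\de^2\tau\le2u^{4/3}\le t-t_0$. The Lipschitz constants of $H$ are at most $C/u$ in $x$ and $C/r$ in $y$.

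Let $(S,Y,M)$ be the frozen processes started at fast time $s-\tau$ with data $(z_{s-\tau},y_{s-\tau})$. By Lemmas \ref{L} and \ref{fluc}, $\|y_{s-\tau+j}-Y_j\|_q\le C\de\sqrt\tau$ for $j\le\tau$. Use \eqref{dec} on the grid $s-\tau+j$. By \eqref{M}, the martingale differences $D_j-(M_{j+1}-M_j)$ are at most $C\de\sqrt\tau$ in $L^2$. Consequently,
\[
\|x_s-x_{s-\tau}-\de S_\tau\|_2\le C\de^2\tau .
\]
Replace $(x_s,y_s)$ by $(x_{s-\tau}+\de S_\tau,Y_\tau)$, and apply \eqref{shift} conditionally with $v=w/\de$. We get
\begin{align*}
|\pi^\ep_t(H(\cdot+w,\cdot)-H)|&\le C\Big(\frac{\de^2\tau}u+\frac{\de\sqrt\tau}r\Big)+\frac{C|w|}{\de\sqrt\tau}\Big(\frac\de u+\frac1r\Big)\\
&\le Cr^{-1}u^{2/15}(1+|w|/u).
\end{align*}
Average over $w\sim N(0,3u^2I)$, and sum over the scales $u=2^{-j}r^{10}\ge\de^{5/4}$, $j\ge1$. Smoothing at the last of these scales changes $\mathcal G_r^yF$ by at most $C\de^{1/4}$, since $F$ is $\de^{-1}$-Lipschitz. Together with \eqref{smy}, this gives, for small $\ep$,
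\begin{equation}\label{sm}
|\pi^\ep_t(F-\mathcal G^x_{r^{10}}\mathcal G^y_rF)|\le C(r^{1/3}+\de^{1/4}).
\end{equation}

Let $\ep\to0$ with $F$ Lipschitz and fixed. We find that $\pi_t$ is within $Cr^{1/3}$ of its Gaussian smoothing in total variation. In particular, $\pi_t$ is absolutely continuous. For fixed $r$, the functions $\mathcal G^x_{r^{10}}\mathcal G^y_rF$ are uniformly bounded and uniformly Lipschitz. Hence \eqref{sm} and weak convergence yield
\begin{equation}\label{loc}
(\pi^\ep_t-\pi_t)(F_\ep)\to0
\end{equation}
for every uniformly bounded family of continuous functions $F_\ep$ that are $C/\de$-Lipschitz in $x$. By a cutoff and the moment bounds, both bounds on $F_\ep$ may grow polynomially in $y$.

\step4 Extend $\mu^\ep$ by constants outside $[0,T]$. For a smooth, compactly supported probability density $\varphi$, set
\[
\Psi(t,x,y)=\iint\Phi(x-\de x',\mu^\ep_{t-\ep t'},y)\,\varphi(t',x')\,dt'dx' .
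\]
By It\^o's formula, $\tilde X_t=X^\ep_t+\de\Psi(t,X^\ep_t,Y^\ep_t)$ satisfies $d\tilde X=(B_\ep+E_\ep)dt+G_\ep dW$. Here, with coefficients evaluated at $z=(x,\mu^\ep_t)$,
\begin{gather*}
B_\ep=b+\pa_x\Psi K+\pa_y\Psi h+\sigma g^*:\pa^2_{xy}\Psi+\de\big(\pa_t\Psi+\pa_x\Psi b+\tfrac12\sigma\sigma^*:\pa^2_{xx}\Psi\big),\\
E_\ep=\de^{-1}(K+L^z\Psi),\qquad G_\ep=\sigma+\pa_y\Psi g+\de\pa_x\Psi\sigma .
\end{gather*}
Up to polynomial factors in $y$, these three functions are bounded and $C/\de$-Lipschitz for $x$ in a compact set. For $B_\ep$ and $G_\ep$ this follows from Proposition \ref{PN} and Lemma \ref{fluc}. For $E_\ep$, note that $K+L^z\Psi$ is the average, against the mollifier, of
\[
K(z,\cdot)-K(z',\cdot)+(L^z-L^{z'})\Phi(z',\cdot),\qquad\rho(z,z')\le C\de .
\]
This expression is $O(\de\wt y^3)$, and for fixed $z'$ it is $C\wt y^3$-Lipschitz in $x$. Differentiating the mollifier costs a factor $1/\de$.

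Apply It\^o's formula to $U(\tilde X)$, and then use $|\tilde X-X^\ep|\le C\de\wt{Y^\ep}$ and \eqref{loc}. We obtain
\begin{multline*}
\EE\big[\Xi(X^\ep)(U(X^\ep_{t_1})-U(X^\ep_{t_0}))\big]\\
=\int_{t_0}^{t_1}\pi_t\Big(\nabla U\cdot(B_\ep+E_\ep)+\tfrac12\nabla^2U:G_\ep G_\ep^*\Big)dt+o(1).
\end{multline*}
The function $E_\ep(t,x,\cdot)$ has mean zero under $\nu^{x,\mu^\ep_t}$. Its contribution therefore tends to zero, by \eqref{tv} and the definition of $\pi_t$.

Next, $\Psi$ and $\pa_y\Psi$ converge locally uniformly to $\Phi$ and $\pa_y\Phi$ evaluated at $\mu_t$. Hence $G_\ep\to G$. The locally bounded functions $\pa_x\Psi$, $\pa^2_{xy}\Psi$, $\de\pa_t\Psi$ and $\de\pa^2_{xx}\Psi$ converge as distributions to $\pa_x\Phi$, $\pa^2_{xy}\Phi$, $0$ and $0$. They therefore converge locally in the weak-$*$ topology of $L^\infty$. The measure $\pi_t\,dt$ is absolutely continuous and has moments of all orders in $y$, so we may pass to the limit. This gives \eqref{mp} with the drift \eqref{theta}. \hfill$\Box$

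\subsection{Proof of Theorem \ref{T3}}
We construct systems whose formal limit has the Peano type of nonuniqueness. A small bias then selects different solutions along two sequences of $\ep$.

\step1 Let $\omega_0$ be odd, compactly supported, nonnegative on $[0,\infty)$, and equal to $\omega$ on $[0,1]$, with modulus of continuity $C\omega$. Put
\[
\phi(u,v)=\int_{v-u}^{v+u}\omega_0(w)\,dw .
\]
The function $\phi$ is bounded and odd in each variable. Its gradient is bounded and has modulus $C\omega$. For $u,v\ge0$ we have $\phi(u,v)=\int_{|u-v|}^{u+v}\omega_0\ge0$, and
\begin{equation}\label{low}
\phi(u,v)\ge(u\wedge v)\,\omega(v)\qquad\text{if }u+v\le1 .
\end{equation}

Let $\de_1=1/2$, $e_j=\exp(-\de_j^{-2})$ and $\de_{j+1}=e_j^2/4$. Set $\beta(u)=(-1)^ju$ on $[e_j,\sqrt{\de_j}]$, and interpolate linearly between these intervals. Put $\beta(0)=0$, and $\beta(u)=-u$ for $u\ge\sqrt{\de_1}$. Then $\beta$ is $3$-Lipschitz and $|\beta(u)|\le u$.

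In both examples, $m=d=1$ and $f=-y$. For (i), take $n=2$ and
\[
g=\sqrt2,\quad h=0,\quad K=(-y,\ \phi(x_1,x_2)\tanh y),\quad\sigma=(\sqrt2,0),\quad b=(0,\beta(|x_1|)).
\]
The first component of $X^\ep$ equals $\de Y^\ep$. Let $v$ be the second component, and put $\eta=|Y^\ep|$ and $\psi=\tanh$.

For (ii), take
\[
g=0,\quad h=1,\quad K=\phi\Big(y,\int x\,\mu(dx)\Big),\quad\sigma=1,\quad b=\beta(|y|).
\]
Then $Y^\ep_t=\de\eta_t$ with $\eta_t=1-e^{-t/\ep}$, and $X^\ep_t=v_t+W_t$ with $v_t=\EE X^\ep_t$. Here we put $\psi=1$.

The invariant measures are $N(0,1)$ in (i) and the Dirac mass at $0$ in (ii). Conditions H1--H3 and S($\omega$) hold in both examples, and $a=1$ in (ii). In both,
\begin{equation}\label{ode}
\dot v_t=\de^{-1}\psi(\eta_t)\phi(\de\eta_t,v_t)+\beta(\de\eta_t),\qquad v_0=0 .
\end{equation}

\step2 Fix $t>0$. There are $c_1,c_2>0$ such that, with probability tending to one,
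\[
\sup_{s\le t}\eta_s\le\de^{-1/2},\qquad\int_0^{t/2}\eta_s\,ds\ge c_1,\qquad\int_{t/2}^t\psi(\eta_s)(\eta_s\wedge c_1)\,ds\ge c_2 .
\]
In (i) this follows from the Gaussian tails and the ergodicity of the Ornstein-Uhlenbeck process. In (ii) it is immediate. We work on this event, with $\de$ small.

Let $v^+$ solve \eqref{ode} with $\beta(u)$ replaced by $u$. It is nonnegative and nondecreasing, and $v^+_{t/2}\ge c_1\de$. By \eqref{low}, $\dot v^+\ge\psi(\eta)(\eta\wedge c_1)\omega(v^+)$ on $[t/2,t]$ as long as $v^+\le1/2$. Thus either $v^+_t\ge1/2$, or $\int_0^{v^+_t}dr/\omega(r)\ge c_2$. Since $\omega$ is not Osgood, $v^+_t\ge c_3$ for some $c_3>0$ independent of $\de$.

By symmetry, $-v^+$ solves \eqref{ode} with $\beta(u)$ replaced by $-u$. For $\de=\de_j$ we have $|\beta(\de\eta)-(-1)^j\de\eta|\le2e_j$. The right side of \eqref{ode} is $C/\de$-Lipschitz in $v$, so
\[
|v_t-(-1)^jv^+_t|\le2te_je^{Ct/\de_j}\to0 .
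\]
Hence $(-1)^jv_t\ge c_3/2$ with probability tending to one along $\ep=\de_j^2$. The law of $X^\ep_t$ therefore has no limit. \hfill$\Box$

\section{Appendix}

\subsection{Proof of Propositions \ref{PS} and \ref{PN}}\label{A1}
We begin with a gradient bound. If $gg^*\ge cI$ and $F$ is continuous with polynomial growth, then $P^z_tF$ is locally Lipschitz and
\begin{equation}\label{bis}
|\pa_yP^z_tF|\le Ct^{-1/2}e^{-ct}\big(P^z_t|F|^2\big)^{1/2}.
\end{equation}
For smooth coefficients, this follows from $\|\pa_yY_s\|_2\le Ce^{-cs}$ and the Bismut-Elworthy-Li formula \cite{EL},
\[
\pa_yP^z_tF(y)\,v=\frac2t\,\EE\Big[F(Y_t)\int_{t/2}^t\big(g^*(gg^*)^{-1}(z,Y_s)\,\pa_yY_sv\big)\cdot dW_s\Big].
\]
Mollification in $y$ at a small scale preserves H1, H2 and ellipticity, so \eqref{bis} holds in general.

\begin{proof}[Proof of Proposition \ref{PS}]
Fix $z\neq z'$. Put $Q=(Y^{z',y}-Y^{z,y})/\rho$ and $w_t=(u_t(z',\cdot)-u_t(z,\cdot))/\rho$. For $F\in\{K,f,g\}$, the function $\dot F=(F(z',\cdot)-F(z,\cdot))/\rho$ is bounded and $\frac12$-H\"older. With $\mathsf F_t=\int_0^1\pa_yF(z',Y_t+l\rho Q_t)\,dl$, we have
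\[
dQ=(\mathsf fQ+\dot f(Y))\,dt+(\mathsf gQ+\dot g(Y))\,dW,\qquad w_t(y)=\EE[\mathsf K_tQ_t+\dot K(Y_t)].
\]
The pair $(\mathsf f,\mathsf g)$ is dissipative by convexity. By \eqref{Y}, the difference of the processes $Q$ for two initial points $y,y'$ has forcing at most $Ce^{-ck}|y-y'|^{1/2}$ in $L^1$ on $[k,k+1]$. Lemma \ref{L} gives $|w_t(y)-w_t(y')|\le Ce^{-ct}|y-y'|^{1/2}$. Moreover, by H3,
\[
\nu^z(w_t)=\rho^{-1}(\nu^z-\nu^{z'})(u_t(z',\cdot))=O(e^{-ct}).
\]
Together with \eqref{ut}, this shows that $|w_t(y)|\le C\min(1,e^{-ct}\wt y)$. Integration in $t$ proves \eqref{lip}.

The derivative processes satisfy $\|(\pa_yY)^\star_k\|_p\le Ce^{-ck}$ and $\|(\pa_xY)^\star_k\|_p\le C$. Apply Lemma \ref{L} with $r=1$ to their differences at $(z,y)$ and $(z',y')$, estimating the forcing by the Cauchy-Schwarz inequality. We find that $\pa_yu_t$ has modulus $Ce^{-ct}\omega$ and $\pa_xu_t$ has modulus $C\omega$, both in $(z,y)$. The bound on $w_t$ also gives $|\pa_xu_t|\le Ce^{-ct}\wt y$. Integration in $t$ yields all assertions up to and including \eqref{dx}.

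Now assume $gg^*\ge cI$. Differentiating $\Phi=\int_0^1u_t\,dt+P^z_1\Phi$ gives $\pa_x\Phi=P^z_1\pa_x\Phi+H$, where
\[
H=\int_0^1\pa_xu_t\,dt+\EE[\pa_y\Phi(z,Y_1)\,\pa_xY_1]
\]
has modulus $C\omega$ in $(z,y)$. By \eqref{Y}, $P^z_kH$ has modulus $Ce^{-ck}\omega$ in $y$, while $P^z_k\pa_x\Phi$ tends to a constant. Iterating the identity shows that $\pa_x\Phi$ has modulus $C\omega$ in $y$.

It follows that $w=\pa_x\Phi(z,\cdot)-\pa_x\Phi(z',\cdot)$ satisfies
\[
|w-P_1^zw|\le|H(z,\cdot)-H(z',\cdot)|+|(P^z_1-P^{z'}_1)\pa_x\Phi(z',\cdot)|\le C\omega(\rho).
\]
Iterating again and using \eqref{bis}, we get $|w(y)-w(0)|\le C\omega(\rho)\wt y$. This proves \eqref{dx2} with $w_0=w(0)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PN}]
On a ball, solve $L^zv=-K$ with boundary values $\Phi$ \cite[Theorem 6.13]{GT}. Optional stopping shows that $v=\Phi$. Thus $\Phi$ is $C^2$ in $y$.

Fix $y_*$, and put $B=(gg^*)^{1/2}(z,y_*)$ and $l=c_*/\wt{y_*}$, with $c_*$ small. In the coordinates
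\begin{equation}\label{coord}
y=y_*+lBw,\qquad|w|\le1,
\end{equation}
the operator $l^2L^z$ is uniformly elliptic with bounded Lipschitz coefficients. The function $l^2K$ is bounded and Lipschitz, and $\Phi-\Phi(z,y_*)$ is bounded. All these bounds are independent of $(z,y_*)$. The interior Schauder estimate \cite[Theorem 6.2]{GT} gives the first bound in \eqref{dyy}. It also gives local H\"older bounds on $\pa^2_{yy}\Phi$ that are uniform in $z$.

The difference $w=\Phi(z,\cdot)-\Phi(z',\cdot)$ solves
\[
-L^zw=F:=K(z,\cdot)-K(z',\cdot)+(L^z-L^{z'})\Phi(z',\cdot),\qquad|F|\le C\rho\wt y^3 .
\]
Hence $w=P^z_tw+\int_0^tP^z_sF\,ds$, and $\operatorname{Lip}(P^z_tw)\to0$. By \eqref{bis}, $|\pa_yw|\le C\rho\wt y^3$. Since $\nu^z(w)=(\nu^{z'}-\nu^z)(\Phi(z',\cdot))=O(\rho)$, we obtain \eqref{lip}. The joint continuity of $\pa^2_{yy}\Phi$ follows by interpolation.

It remains to prove \eqref{tv}. The proof of \eqref{smy} applies to the stationary frozen process, and then uses only H1, H2 and $gg^*\ge cI$. It gives $\nu^z(A)\le Cr^{1/3}+Cr^{-m}|A|$ for Borel sets $A$ and $r\le1$. Thus $\nu^z(A)\le C|A|^{1/(3m+1)}$. The densities $\mathsf p(z,\cdot)$ therefore exist and are bounded in $L^{r_0}$ for some $r_0>1$. By the moment bounds, $\wt y^N\mathsf p$ is bounded in $L^{r_1}$ for every $N$, where $r_1\in(1,r_0)$ is fixed.

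Let $F\in C_c^\infty$ satisfy $|F|\le\wt y^N$, and put $\chi=\int_0^\infty(P^{z'}_tF-\nu^{z'}F)\,dt$. As above, $\chi$ is $C^2$ with derivatives of polynomial growth. By \eqref{bis}, $|\pa_y\chi|\le C_N\wt y^N$. Let $r_2$ be the exponent conjugate to $r_1$. The interior $W^{2,r_2}$ estimate \cite[Theorem 9.11]{GT}, in the coordinates \eqref{coord} for the parameter $z'$, gives $\|\wt y^{-N'}\pa^2_{yy}\chi\|_{L^{r_2}}\le C_N$ for some $N'$ independent of $F$. By H\"older's inequality,
\[
|\nu^z(F)-\nu^{z'}(F)|=|\nu^z((L^z-L^{z'})\chi)|\le C_N\rho .
\]
This proves \eqref{tv}.
\end{proof}

\subsection{Proof of Proposition \ref{uniq}}\label{A2}
Put $\theta=\Theta-\overline b$. In both theorems $\theta$ is bounded, and $\overline b$ is Lipschitz by \eqref{nu}.

Given $z,z'$, start the two frozen processes from a $\WW_p$-optimal coupling of $\nu^z$ and $\nu^{z'}$, independent of $W$. Primes will refer to the parameter $z'$. The operator $A:\RR^n\to L^2(\Omega)$, $Av=v\cdot M_1$, satisfies $(A^*A)^{1/2}=\Sigma(z)$. The Araki-Yamagami inequality \cite{AY} states that $A\mapsto(A^*A)^{1/2}$ is $\sqrt2$-Lipschitz in the Hilbert-Schmidt norm. By \eqref{M}, $\Sigma$ is therefore bounded and Lipschitz.

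\step1 Assume the hypotheses of Theorem \ref{T1}. Put $\tilde\omega(r)=\omega(r)\sqrt{\log(e/r)}$ in case (a), and $\tilde\omega=\omega$ in case (b).

Differentiate the identity $\EE[\int_0^1K(z,Y_s)ds+\Phi(z,Y_1)]=\Phi(z,y)$ in $(x,y)$. It shows that starting $(S,V)$ from $(\alpha,\beta)$ instead of $0$ adds $\nabla\Phi(z,y)(\alpha,\beta)$ to $\vartheta_1$. By the Markov property, $\vartheta_{k+1}=\vartheta_k+P^z_k\vartheta_1$. Hence $\theta=\overline{\vartheta_\tau}/\tau$ for every integer $\tau\ge1$.

Let $\rho\le r\le1$ and $k\le\tau$. The definition of $M$, together with \eqref{M} and Lemma \ref{L}, gives
\begin{gather*}
\|(Y-Y')^\star_k\|_p\le Cr,\qquad\|(S,V)^\star_k\|_2\le C\sqrt\tau,\\
\|(S-S')^\star_k\|_2\le Cr\sqrt\tau,\qquad\|(V-V')^\star_k\|_1\le C\omega(r)\sqrt\tau .
\end{gather*}
By \eqref{dx}, it follows that
\[
|\overline{\vartheta_\tau}(z)-\overline{\vartheta_\tau}(z')|\le C\sqrt\tau\,\big(\tau\omega(r)+e^{-c\tau}\big).
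\]
In case (a), take $\tau=\lceil c^{-1}\log(e/r)\rceil$. In case (b), take $\tau=1$ and use \eqref{dx2} in place of \eqref{dx}. The constant $w_0$ then drops out because $\EE S_1=0$. In both cases, $|\theta(z)-\theta(z')|\le C\tilde\omega(r)$. Since $\tilde\omega(r)/r$ is nonincreasing, we conclude that
\[
|\Theta(z)-\Theta(z')|\le C\tilde\omega(r)(1+\rho/r)\qquad\text{for all }z,z'\text{ and }r\in(0,1].
\]

Take two solutions of \eqref{lin}, or two solutions of \eqref{lim}, with the same initial value and Brownian motion. Let $v(t)$ be their $L^2$ distance. It\^o's formula and the last bound with $r=v(t)$ give $(v^2)'\le Cv\,\tilde\omega(v)$ while $0<v\le1$. Since $\int_0^1dr/\tilde\omega(r)=\infty$, we get $v=0$.

By the Yamada-Watanabe theorem, \eqref{lin} has uniqueness in law and its solutions are strong. Any two solutions of \eqref{lim} can therefore be realized with the same initial value and Brownian motion, and they then coincide.

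\step2 From now on assume N. We claim that
\begin{equation}\label{div}
\theta(\cdot,\mu)-\theta(\cdot,\mu')=\sum_i\pa_{x_i}A_i+B,\qquad|A|+|B|\le C\WW_2(\mu,\mu').
\end{equation}
The term $\overline{\pa_y\Phi\,h}$ is Lipschitz in $z$. Each other term of $\theta$ has the form $\int\pa_{x_i}\phi\,\psi\,dy$, where $(\phi,\psi)$ is $(\Phi,K_i\mathsf p)$ or $(\pa_{y_j}\Phi,(\sigma g^*)_{ij}\mathsf p)$. By Proposition \ref{PN}, $\phi$ is Lipschitz in $z$ with a constant of polynomial growth in $y$. The function $\psi$ is bounded and Lipschitz in $z$ with values in each space $L^1(\wt y^Ndy)$.

Let $\phi',\psi'$ denote their values at $\mu'$, and put $A_i=\int(\phi-\phi')\psi\,dy$. Then $A_i$ and $\int\pa_{x_i}\phi'\,(\psi-\psi')\,dy$ are $O(\WW_2(\mu,\mu'))$. Taking difference quotients shows that $\pa_{x_i}A_i-\int\pa_{x_i}(\phi-\phi')\,\psi\,dy$ obeys the same bound almost everywhere. This proves \eqref{div}.

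\step3 Equation \eqref{lin} has a weak solution, unique in law, by Girsanov's theorem. Let $X,X'$ solve it for curves $\mu,\mu'$, with the same Brownian motion and the same initial point $x$. Fix $r=8(n+2)$, and put $\varrho(s)=\WW_2(\mu_s,\mu'_s)$. We shall show that
\begin{equation}\label{stab}
\|X_t-X'_t\|_2\le C\mathfrak d,\qquad\mathfrak d:=\|\varrho\|_{L^{2r}(0,t)},\qquad t\le T_0,
\end{equation}
where $C$ and $T_0>0$ depend neither on $x$ nor on the initial time.

This will complete the proof. With $\mu=\mu'$, \eqref{stab} gives pathwise uniqueness, so solutions are strong and can be coupled in this way. If $\mu,\mu'$ are the marginals of two solutions of \eqref{lim}, integration in $x$ gives $\varrho(t)^{2r}\le C\int_0^t\varrho(s)^{2r}ds$. Thus $\varrho=0$ on $[0,T_0]$, and then on $[0,T]$ by iteration.

Let $\dot\varphi_s=\overline b(\varphi_s,\mu_s)$ with $\varphi_0=x$. Put $Z=X-\varphi$ and $Z'=X'-\varphi$, and translate all coefficients accordingly. Then $dZ=(\beta+\theta)ds+\Sigma\,d\hat W$, and likewise for $Z'$. Here $\beta,\beta'$ are Lipschitz in space, $\beta(s,0)=0$, and $|\beta-\beta'|+|\Sigma-\Sigma'|\le C\varrho(s)$. Therefore $\sup|Z|$ and $\sup|Z'|$ have Gaussian tails, uniformly in $x$.

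Write $[H]_r=\sup_{x_*}\|H\|_{L^r([0,t]\times B_1(x_*))}$. For small $T_0$ and every $\lambda>0$, both $Z$ and $Z'$ satisfy
\begin{equation}\label{kry}
\EE\int_0^t|H(s,Z_s)|^4ds\le C[H]_r^4,\qquad\EE\exp\Big(\lambda\int_0^t|H(s,Z_s)|^2ds\Big)\le C(\lambda,[H]_r).
\end{equation}
To see this, first remove the drift. Krylov's estimate \cite[Chapter 2]{K80}, applied between successive exits from unit balls, bounds $\EE[\int_s^{s'}|H|\,|\mathscr F_s]$ by $C[H1_{[s,s']}]_{n+1}$. H\"older's inequality and Khasminskii's lemma then give \eqref{kry}, even with $L^2$ norms in place of expectations. The Girsanov density that restores the drift is bounded in $L^2$ for small $T_0$, because the drift has linear growth.

We also use the following $L^r$ theory \cite{K07}. Consider a uniformly parabolic operator with bounded measurable coefficients, whose leading coefficients are Lipschitz in space. The problem with zero terminal value and right side in $L^r$ is uniquely solvable in $W^{1,2}_r$, with the corresponding estimate. For a right side $\operatorname{div}A+B$, the solution is bounded in $L^r_tW^{1,r}_x$, and its time derivative in $L^r_tW^{-1,r}_x$, by $C(\|A\|_{L^r}+\|B\|_{L^r})$. Since $r>n+2$, Sobolev embedding bounds a H\"older norm of the gradient in the first case, and the supremum of the solution in the second. Conjugation by the weights $\exp(-\sqrt{1+|\cdot-x_*|^2})$ adds only bounded lower order terms. These statements therefore also hold for the norms $[\cdot]_r$ and $[\cdot]_{2r}$.

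Let $u$ solve
\[
\pa_su+\tfrac12a:\nabla^2u+\nabla u\,\theta=-\theta\quad\text{on }[0,t],\qquad u(t,\cdot)=0,
\]
and define $u'$ in the same way. Then $[\nabla^2u]_{2r}+[\nabla^2u']_{2r}\le C$, and $|\nabla u|,|\nabla u'|\le1/2$ for small $T_0$. The difference $w=u-u'$ solves the same equation with right side
\[
-(I+\nabla u')(\theta-\theta')-\tfrac12(a-a'):\nabla^2u' .
\]
By \eqref{div}, this equals $\operatorname{div}\tilde A+\tilde B$, with $|\tilde A|\le C\varrho$ and $|\tilde B|\le C\varrho(1+|\nabla^2u'|)$. Hence
\[
\|w\|_\infty+[\nabla w]_r\le C\mathfrak d .
\]
The pointwise estimate by the local maximal function of $\nabla^2u$ provides $H\ge1$, with $[H]_r\le C$, such that
\[
|\nabla u(s,x_1)-\nabla u(s,x_2)|\le\big(H(s,x_1)+H(s,x_2)\big)|x_1-x_2| .
\]

Put $D=Z+u(\cdot,Z)-Z'-u'(\cdot,Z')$. Then $|D_0|\le C\mathfrak d$, $|Z-Z'|\le2|D|+C\mathfrak d$, and $D_t=X_t-X'_t$. By the It\^o-Krylov formula, $d(Z+u)=(I+\nabla u)(\beta\,ds+\Sigma\,d\hat W)$. Define
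\[
l_s=H(s,Z_s)+H(s,Z'_s),\qquad e_s=l_s\mathfrak d+|\nabla w(s,Z'_s)|+\varrho(s).
\]
The drift of $D$ is at most $C(1+|Z|)(l|D|+e)$, and its diffusion coefficient is at most $C(l|D|+e)$. Therefore
\[
d|D|^4\le C_1(l^2+|Z|^2)|D|^4ds+Ce_s^4\,ds+d(\text{local martingale}).
\]
Let $\mathcal E=\exp(C_1\int_0^t(l^2+|Z|^2)ds)$. By \eqref{kry}, $\EE[\mathcal E^{-1}|D_t|^4]\le C\mathfrak d^4$. By \eqref{kry} and the Gaussian tails, $\EE\mathcal E\le C$ for small $T_0$. The Cauchy-Schwarz inequality gives \eqref{stab}. \hfill$\Box$

\subsection{Averaging principle}
\begin{lemma}\label{avg}
Under the assumptions of Lemma \ref{fluc}, consider the system started at $(x_0,y_0)$. Let $\mathcal F$ be a family of functions of $(x,y)$ that is equicontinuous on compact sets. Assume that its members are bounded by $C\wt y^2$ and vanish for $x$ outside a fixed compact set. If $t_0<t_*\le T$, then, as $\ep\to0$,
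\[
\EE\Big[\Xi(X^\ep)\Big(F(X^\ep_t,Y^\ep_t)-\nu^{X^\ep_t,\mu^\ep_t}\big(F(X^\ep_t,\cdot)\big)\Big)\Big]\to0,
\]
uniformly in $F\in\mathcal F$ and $t\in[t_*,T]$.
\end{lemma}

\begin{proof}
For every $\eta>0$, truncation and mollification approximate the family within $\eta\wt y^p$ by a uniformly bounded, uniformly Lipschitz family. The $p$-th moments of $Y^\ep_t$ and $\nu^z$ are bounded, so it suffices to treat such a family.

Put $s=t/\ep$. Let $Y$ be the frozen process started at fast time $s-\tau\ge t_0/\ep$ with data $(z_{s-\tau},y_{s-\tau})$. By Lemmas \ref{L} and \ref{fluc}, replacing $(z_s,y_s)$ by $(z_{s-\tau},Y_\tau)$ costs at most $C\de\sqrt\tau$. After conditioning on the past at time $s-\tau$, the remaining expression is at most $Ce^{-c\tau}$, by \eqref{Y}. Let $\ep\to0$ and then $\tau\to\infty$.
\end{proof}

\end{document}
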